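\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbG}{\mathbb G}
\newcommand{\ee}{\mathrm e}
\newcommand{\wired}{\mathrm w}

\title{Sharpness for the random-cluster and Potts models\\ via an induction on edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, by induction on edges, that lowering the inverse temperature of a random-cluster model with $q\ge1$ shrinks the cluster of a vertex at least as much as a mild penalty on that cluster does. This extends a comparison of Vanneuville for Bernoulli percolation. It gives a short proof of the sharpness theorem of Duminil-Copin, Raoufi and Tassion: on every transitive weighted graph,
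\begin{itemize}
\item for $\beta<\beta_c$, the probability that the origin is connected to the wired boundary of a ball decays exponentially in the radius;
\item for $\beta>\beta_c$, the origin lies in an infinite cluster with probability at least $(\beta-\beta_c)/\beta$.
\end{itemize}
The proof uses only the monotonicity and the Markov property of the model. It needs neither the OSSS inequality nor any differential inequality.
\end{abstract}

\section{Introduction}

\subsection{A comparison inequality for the cluster of a vertex}

One can make the cluster of a vertex smaller by lowering the edge parameter, or by keeping the parameter and penalizing large clusters. For Bernoulli percolation, Vanneuville \cite{Van22,Van25}, inspired by Russo \cite{Rus82}, showed that the first operation has more effect than the second when the penalty is mild, and deduced that the phase transition is sharp. His argument reveals the edges one by one and compares their conditional probabilities of being open with a constant. He reports in \cite{Van22} that he did not manage to extend it to the random-cluster model, where these probabilities depend on what has been revealed. Our first result is such an extension.

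Fix $q\ge1$ throughout the paper. Let $G=(V,E)$ be a finite graph, possibly with loops and multiple edges, carrying couplings $J_e\ge0$. In a configuration $\omega\in\{0,1\}^E$, the edge $e$ is \emph{open} if $\omega_e=1$ and \emph{closed} otherwise. The \emph{cluster} $C_x$ is the set of vertices joined to $x$ by an open path, and $\kappa(\omega)$ is the number of clusters. For $\beta>0$, the \emph{random-cluster measure} is the probability measure
\[
\phi_{G,\beta}(\omega)\ \propto\ q^{\kappa(\omega)}\prod_{e:\,\omega_e=1}\big(\ee^{\beta J_e}-1\big).
\]
We write $\mu[X]$ for the expectation of $X$ under a measure $\mu$. Functions of subsets of $V$ are called increasing or decreasing with respect to inclusion.

\begin{theorem}\label{thm:comp}
Fix $o\in V$, $\beta>0$, $s\in(0,1]$ and a decreasing function $w:2^V\to(0,\infty)$. Assume that for every connected set $S\ni o$ and every vertex $y\notin S$ adjacent to $S$,
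\begin{equation}\label{eq:hyp}
\phi_{G,\beta}\big[w(S\cup C_y)\big]\ \ge\ s\,w(S).
\end{equation}
Then, for every increasing function $f:2^V\to\mathbb R$,
\begin{equation}\label{eq:comp}
\phi_{G,s\beta}\big[f(C_o)\big]\ \le\ \frac{\phi_{G,\beta}\big[f(C_o)\,w(C_o)\big]}{\phi_{G,\beta}\big[w(C_o)\big]}.
\end{equation}
\end{theorem}

The hypothesis says that attaching one more cluster to $S$ costs, on average, at most a factor $s$. When $w(S)=\ee^{-h|S|}$, the right side of \eqref{eq:comp} amounts to conditioning $C_o$ to avoid an independent ghost field of intensity $h$. For $q=1$, this is the comparison used in \cite{Van25}.

\subsection{Sharpness of the phase transition}

Let $\bbG$ be an infinite locally finite graph with couplings $J_e\ge0$, not all zero, and assume that the automorphisms preserving $J$ act transitively on the vertices. As in \cite{DRT19}, we call $(\bbG,J)$ a \emph{weighted lattice}. Write $\Lambda_n(x)$ for the ball of radius $n$ around $x$ in the graph distance, seen as an induced subgraph, and $\partial\Lambda_n(x)$ for the set of its vertices having a neighbor outside it. Fix an origin $0$ and put $\Lambda_n=\Lambda_n(0)$.

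\paragraph{Exponential decay and mean-field bound.}
The \emph{wired} measure $\phi^\wired_{\Lambda_n,\beta}$ is the random-cluster measure of the graph obtained from $\Lambda_n$ by gluing $\partial\Lambda_n$ into one vertex. These measures converge weakly to a measure $\phi^\wired_{\bbG,\beta}$, which is stochastically increasing in $\beta$ \cite[Chapter~4]{Gri06}. With $\leftrightarrow$ denoting connection by an open path, set
\[
\theta_n(\beta):=\phi^\wired_{\Lambda_n,\beta}[0\leftrightarrow\partial\Lambda_n],\qquad
\theta(\beta):=\phi^\wired_{\bbG,\beta}[0\leftrightarrow\infty],\qquad
\beta_c:=\inf\{\beta:\theta(\beta)>0\}\in[0,\infty].
\]

\begin{theorem}\label{thm:main}
For every $q\ge1$ and every weighted lattice, the following hold.
\begin{itemize}
\item If $\beta>\beta_c$, then $\theta(\beta)\ge(\beta-\beta_c)/\beta$.
\item If $\beta<\beta_c$, then there is $c_\beta>0$ such that $\theta_n(\beta)\le\ee^{-c_\beta n}$ for all $n\ge0$.
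\end{itemize}
\end{theorem}

This is the main theorem of Duminil-Copin, Raoufi and Tassion \cite[Theorem~1.2]{DRT19}, with an explicit constant in the first item. Their bound $\theta(\beta)\ge c(\beta-\beta_c)$ follows on $[\beta_c,\beta_c+1]$ with $c=1/(\beta_c+1)$.

The case $q=1$ goes back to Menshikov \cite{Men86} and Aizenman and Barsky \cite{AB87}, and the case $q=2$ to Aizenman, Barsky and Fern\'andez \cite{ABF87}. Short proofs for these two values are in \cite{DT16} and \cite{Aou20}. The square lattice was treated for all $q\ge1$ in \cite{BD12}.

The general proof of \cite{DRT19} has four parts: an extension of the OSSS inequality \cite{OSSS05} to monotonic measures, a revealment bound for a family of decision trees, a formula for the derivative in $\beta$, and a lemma on sequences of differential inequalities. Hutchcroft \cite{Hut20} combined the same extension of OSSS with a ghost field to control the volume of clusters. To our knowledge, all earlier proofs covering every $q\ge1$ on general lattices rest on OSSS, as do recent extensions such as \cite{PV26}. Here the four parts are replaced by Theorem~\ref{thm:comp} and one choice of $w$.

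The closest earlier work is \cite{Van25}. From it we take the comparison with a penalized measure, the edge-by-edge exploration of the cluster, and the way both items follow from a single estimate. Conditioning on a cluster so as to leave a free measure outside it is also a familiar step; see for instance \cite{BHK06}. Two ingredients are added here.
\begin{itemize}
\item The odds of opening an edge at the cluster of $o$ involve $q$ only through an \emph{increasing function of that cluster}. The inequality being proved by induction therefore controls the dependence between edges.
\item We cap the penalty, taking $w(S)=\ee^{-h\min(|S|,n)}$. Then \eqref{eq:hyp} needs checking only far from the wired boundary, which gives the decay in finite volume.
\end{itemize}

\paragraph{Application to the Potts model.}
For an integer $q\ge2$, let $\mathbb P_{n,\beta}$ be the measure on colorings $\sigma\in\{1,\dots,q\}^{\Lambda_n}$ equal to $1$ on $\partial\Lambda_n$, with weights proportional to $\exp(\beta\sum_{xy}J_{xy}\mathbf 1_{\sigma_x=\sigma_y})$. The Edwards--Sokal coupling \cite[Section~1.4]{Gri06} gives
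\[
\mathbb P_{n,\beta}[\sigma_0=1]-\tfrac1q=\big(1-\tfrac1q\big)\,\theta_n(\beta).
\]
By Theorem~\ref{thm:main}, the influence of the boundary on the spin at the origin thus decays exponentially for every $\beta<\beta_c$. We do not revisit the other results of \cite{DRT19}, namely the OSSS inequality for general monotonic measures and the planar duality statements.

\paragraph{Organization.}
Section~\ref{sec:comp} contains the induction proving Theorem~\ref{thm:comp}. Section~\ref{sec:main} turns it into a finite-size criterion, from which Theorem~\ref{thm:main} follows.

\section{Proof of Theorem~\ref{thm:comp}}\label{sec:comp}

We prove \eqref{eq:comp} conditionally on any partial exploration of the cluster of $o$, by induction on the number of unexplored edges.

Deleting the edges with $J_e=0$ preserves \eqref{eq:hyp} and does not affect \eqref{eq:comp}, so assume that all couplings are positive. Write $C=C_o$ and
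\[
\phi=\phi_{G,\beta},\qquad \phi'=\phi_{G,s\beta},\qquad
\nu(\omega)=\frac{\phi(\omega)\,w(C(\omega))}{\phi[w(C)]}.
\]
These three measures give positive mass to every configuration. By convexity, the edge weights $v_e=\ee^{\beta J_e}-1$ and $v'_e=\ee^{s\beta J_e}-1$ satisfy $v'_e\le sv_e$.

The only result quoted in this section is the monotonicity of random-cluster measures with $q\ge1$, a standard form of the FKG inequality \cite[Theorems~2.24 and~3.8]{Gri06}. It states that if $F\subset E$, if $\xi\le\zeta$ in $\{0,1\}^F$, and if $X$ is an increasing function of $\omega$, then
\begin{equation}\label{eq:mon}
\phi[X\mid\omega_F=\xi]\ \le\ \phi[X\mid\omega_F=\zeta],
\end{equation}
and likewise for $\phi'$.

Say that an edge \emph{touches} a set if it has an endpoint in it. Given $F\subset E$ and $\xi\in\{0,1\}^F$, let $R$ be the set of vertices joined to $o$ by edges of $F$ that are open in $\xi$. We call $A=\{\omega_F=\xi\}$ an \emph{exploration event} if every edge of $F$ touches $R$. The whole space is an exploration event, with $F=\emptyset$ and $R=\{o\}$.

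We first check that \eqref{eq:hyp} survives conditioning.

\begin{lemma}\label{lem:attach}
Let $A$ be an exploration event and $y$ an endpoint of an edge touching $R$. For every $S$ such that $B:=A\cap\{C=S\}$ is non-empty,
\[
\nu\big[w(S\cup C_y)\bigm|B\big]\ \ge\ s\,w(S).
\]
\end{lemma}

\begin{proof}
If $y\in S$, then $C_y=S$ on $B$ and the claim is clear. Assume that $y\notin S$. The set $S$ is connected and contains $R$, so $y$ is adjacent to $S$. Since $w(C)$ is constant on $B$, we have $\nu[\,\cdot\mid B]=\phi[\,\cdot\mid B]$.

Let $D$ be the event that all edges touching $S$ are closed. Both $B$ and $D$ depend only on the edges touching $S$, and both force the edges between $S$ and $V\setminus S$ to be closed. On either event, $\phi(\omega)$ therefore factorizes, and the edges inside $V\setminus S$ follow the random-cluster measure of the graph induced by $V\setminus S$. In particular, $C_y$ has the same law given $B$ as given $D$. Hence
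\[
\nu\big[w(S\cup C_y)\bigm|B\big]=\phi\big[w(S\cup C_y)\bigm|D\big]\ \ge\ \phi\big[w(S\cup C_y)\big]\ \ge\ s\,w(S),
\]
by \eqref{eq:mon}, as $w(S\cup C_y)$ is decreasing in $\omega$, and then by \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
We show by induction on $|E\setminus F|$ that for every exploration event $A=\{\omega_F=\xi\}$,
\begin{equation}\label{eq:ind}
\phi'[f(C)\mid A]\ \le\ \nu[f(C)\mid A]\qquad\text{for all increasing }f.
\end{equation}
The theorem is the case $F=\emptyset$.

If $F$ contains all the edges touching $R$, in particular if $F=E$, then $C=R$ on $A$ and \eqref{eq:ind} is an equality. Otherwise, choose an edge $e=xy\notin F$ with $x\in R$. The events $A_0=A\cap\{\omega_e=0\}$ and $A_1=A\cap\{\omega_e=1\}$ are exploration events, and they satisfy \eqref{eq:ind} by the induction hypothesis.

We compare the odds of $e$ being open under $\nu$ and $\phi'$. Opening $e$ is a bijection from $A_0$ to $A_1$. Since $x\in C$, it replaces $C$ by $C\cup C_y$ and multiplies $q^{\kappa(\omega)}$ by $g(C)$, where
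\[
g(S):=\begin{cases}1&\text{if }y\in S,\\ 1/q&\text{if }y\notin S.\end{cases}
\]
The function $g$ is positive, and it is increasing because $q\ge1$. Therefore
\begin{equation}\label{eq:odds}
\frac{\nu[A_1]}{\nu[A_0]}
=v_e\,\nu\Big[g(C)\,\frac{w(C\cup C_y)}{w(C)}\Bigm|A_0\Big]
\ \ge\ sv_e\,\nu[g(C)\mid A_0]
\ \ge\ v'_e\,\phi'[g(C)\mid A_0]
=\frac{\phi'[A_1]}{\phi'[A_0]}.
\end{equation}
For the first inequality, condition on $C$ and apply Lemma~\ref{lem:attach} to $A_0$. The second is the induction hypothesis for $A_0$ and $g$, together with $sv_e\ge v'_e$.

By \eqref{eq:odds}, $a:=\phi'[A_1\mid A]$ is at most $b:=\nu[A_1\mid A]$. For increasing $f$, \eqref{eq:mon} gives $\phi'[f(C)\mid A_0]\le\phi'[f(C)\mid A_1]$. Using these two facts, and then the induction hypothesis for $A_0$ and $A_1$, we get
\begin{align*}
\phi'[f(C)\mid A]
&=(1-a)\,\phi'[f(C)\mid A_0]+a\,\phi'[f(C)\mid A_1]\\
&\le(1-b)\,\phi'[f(C)\mid A_0]+b\,\phi'[f(C)\mid A_1]\\
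&\le(1-b)\,\nu[f(C)\mid A_0]+b\,\nu[f(C)\mid A_1]\ =\ \nu[f(C)\mid A].\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the standard comparison between boundary conditions \cite[Lemmas~4.13 and~4.14]{Gri06}: if $\Lambda_k(y)\subset\Lambda_N$, then an increasing event depending only on the edges of $\Lambda_k(y)$ is at most as likely under $\phi^\wired_{\Lambda_N,\beta}$ as under the wired measure of $\Lambda_k(y)$. By transitivity, this gives
\begin{equation}\label{eq:cbc}
\phi^\wired_{\Lambda_N,\beta}[y\leftrightarrow\partial\Lambda_k(y)]\ \le\ \theta_k(\beta).
\end{equation}
In particular, $\theta_N(\beta)\le\phi^\wired_{\Lambda_N,\beta}[0\leftrightarrow\partial\Lambda_k]\le\theta_k(\beta)$ for $k\le N$. Letting $N\to\infty$ and then $k\to\infty$, we recover the usual fact that $\theta_k(\beta)$ decreases to $\theta(\beta)$.

Both items of the theorem come from the following finite-size criterion.

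\begin{lemma}\label{lem:crit}
Let $\beta>0$, $k\ge1$ and $0<s<1-\theta_k(\beta)$. Define $h>0$ by $s=(1-\theta_k(\beta))\,\ee^{-h|\Lambda_k|}$. Then, for all $n\ge1$ and $N\ge n+k$,
\[
\theta_N(s\beta)\ \le\ \phi^\wired_{\Lambda_N,s\beta}\big[|C_0|\ge n\big]\ \le\ \ee^{-hn}/s.
\]
\end{lemma}

\begin{proof}
Let $G$ be $\Lambda_N$ with its boundary glued into one vertex, and take all clusters in $G$. If $0\leftrightarrow\partial\Lambda_N$, then $C_0$ has more than $N$ vertices, with or without the gluing. This gives the first inequality, and shows that the gluing does not affect the event $\{|C_0|\ge n\}$.

Let $y\in\Lambda_{n-1}$. The ball $\Lambda_k(y)$ lies in $\Lambda_{N-1}$, so it avoids $\partial\Lambda_N$. Unless $y\leftrightarrow\partial\Lambda_k(y)$, we have $C_y\subset\Lambda_k(y)$. Thus \eqref{eq:cbc} gives
\begin{equation}\label{eq:bulk}
\phi_{G,\beta}\big[\ee^{-h|C_y|}\big]\ \ge\ (1-\theta_k(\beta))\,\ee^{-h|\Lambda_k|}=s.
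\end{equation}

We apply Theorem~\ref{thm:comp} with $o=0$ and
\[
w(S):=\ee^{-h\min(|S|,n)}.
\]
To check \eqref{eq:hyp}, let $S\ni0$ be connected in $G$ and let $y$ be adjacent to $S$. If $|S|\ge n$, then $w(S\cup C_y)=w(S)$. If $|S|<n$, then $y$ is within distance $n-1$ of $0$ in $G$, so $y\in\Lambda_{n-1}$. In this case \eqref{eq:hyp} follows from \eqref{eq:bulk}, since $w(S\cup C_y)\ge w(S)\,\ee^{-h|C_y|}$.

Now take $f(S)=\mathbf 1_{|S|\ge n}$ in \eqref{eq:comp}. The numerator is at most $\ee^{-hn}$. The denominator is at least $s$, by \eqref{eq:bulk} with $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta>0$ and $0<s<1-\theta(\beta)$. Choose $k\ge1$ with $s<1-\theta_k(\beta)$. By Lemma~\ref{lem:crit}, there is $h>0$ such that
\begin{equation}\label{eq:decay}
\theta_{n+k}(s\beta)\le\ee^{-hn}/s\qquad\text{for all }n\ge1.
\end{equation}
In particular $\theta(s\beta)=0$, so $s\beta\le\beta_c$. Letting $s$ increase to $1-\theta(\beta)$ gives $\beta(1-\theta(\beta))\le\beta_c$, an inequality that also holds trivially if $\theta(\beta)=1$. This is the first item.

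For the second item, let $0<\beta'<\beta_c$ and pick $\beta\in(\beta',\beta_c)$. Since $\theta(\beta)=0$, we may take $s=\beta'/\beta$ in \eqref{eq:decay}. Hence $\theta_n(\beta')\le\ee^{-hn/2}$ for all large $n$. For each of the finitely many remaining $n\ge1$ we have $\theta_n(\beta')<1$, because all edges are closed with positive probability. A small enough $c_{\beta'}>0$ therefore works for every $n\ge0$.
\end{proof}

\begin{remark}
Letting $N\to\infty$ in Lemma~\ref{lem:crit} shows that the volume $|C_0|$ has an exponential tail under $\phi^\wired_{\bbG,\beta}$ for every $\beta<\beta_c$. This was first proved on general lattices by Hutchcroft \cite{Hut20}, whose result also covers infinite-range couplings.
\end{remark}

\begin{remark}
Transitivity served only to make $\theta_k$ and $|\Lambda_k|$ independent of the center of the ball. On a quasi-transitive weighted graph, replace $\theta_k$, $\theta$ and $|\Lambda_k|$ by their maxima over the finitely many types of centers. The same proof then gives Theorem~\ref{thm:main} for these maxima.
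\end{remark}

\end{document}
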